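# Tight bounds for amplifiers of the Moran process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least extinction probability of an advantageous mutant in the Moran process, up to absolute constant factors, for every population size $n$ and fitness $r>1$, on both directed and undirected graphs. For digraphs and fixed $r$ the answer is $\Theta(n^{-1/2})$. This closes the $(\log n)^{23}$ gap between the megastars of Galanis et al. and the lower bound of Goldberg et al. For undirected graphs with at most $m$ edges, where $n\ll m\ll n^{4/3}$, we obtain the exact asymptotic value $(1+o(1))\,n/(r^2m)$.

## 1. Introduction

All digraphs are unweighted, loopless and strongly connected, with $n\ge2$ vertices. A graph is a symmetric digraph.

In the Moran process of Lieberman, Hauert and Nowak [8], each vertex holds a mutant of fitness $r>1$ or a non-mutant of fitness $1$. In each step a vertex is chosen with probability proportional to its fitness, and it copies its type to a uniformly random out-neighbour. Let $\ell_r(G)$ be the probability that the mutants die out, starting from one uniformly placed mutant.

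Let $\ell_{\rm dir}(n,r)$ and $\ell_{\rm und}(n,r)$ be the minima of $\ell_r(G)$ over $n$-vertex digraphs and graphs, respectively. Let $\ell_{\rm und}(n,m,r)$ be the minimum over $n$-vertex graphs with at most $m$ edges.

### Previous results

The best previous bounds we know of are due to Galanis, Göbel, Goldberg, Lapinskas and Richerby [3] and to Goldberg, Lapinskas, Lengler, Meier, Panagiotou and Pfister [5]. See also the summary in [6].

| Class | Lower bound | Best construction |
|---|---|---|
| Digraphs | $1/(5r\sqrt n)$ [5] | $(\log n)^{23}/\sqrt n$, megastars [3] |
| Graphs | $1/(42r^{4/3}n^{1/3})$ [5] | $71/(r(r-1)^2n)^{1/3}$, dense incubators [5] |
| Graphs with $m$ edges | $n/(288r^2m)$ [5] | $2^{14}rn/((r-1)^2m)$, sparse incubators [5] |

These constructions require $n$ to be large in terms of $r$. Giakkoupis [4] independently obtained the order $n^{-1/3}$ for graphs up to logarithmic factors. He also showed that extinction probability $o(1)$ is achievable when $r-1\gg n^{-1/3}\log n$. Amplifiers with edge weights and self-loops [10] belong to a different model.

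### New results

We write $f\asymp g$ if $f/g$ lies between two positive absolute constants.

**Theorem 1 (digraphs).**

(a) For all $n\ge2$ and $r>1$,
$$\ell_{\rm dir}(n,r)\asymp\frac1{1+(r-1)\sqrt n}+\frac1{n+r}.$$

(b) For fixed $r>1$, as $n\to\infty$,
$$\frac{2-o(1)}{r\sqrt n}\le\ell_{\rm dir}(n,r)\le\frac{r+1}{r-1}\cdot\frac{2+o(1)}{r\sqrt n}.$$

(c) There is a single sequence of digraphs $G_n$, with $n$ vertices and $O(n)$ arcs, such that $\ell_r(G_n)=O_r(n^{-1/2})$ for every $r>1$.

**Theorem 2 (graphs).** For all $n\ge2$ and $r>1$,
$$\ell_{\rm und}(n,r)\asymp\frac1{1+(r^2(r-1)^2n)^{1/3}}+\frac1{n+r}.$$

**Theorem 3 (sparse graphs).** Fix $r>1$. If $m/n\to\infty$ and $m/n^{4/3}\to0$, then
$$\ell_{\rm und}(n,m,r)=(1+o(1))\frac n{r^2m}.$$

Theorem 1 removes the logarithmic gap. Part (c) does so with a family that, like megastars, does not depend on $r$.

Theorems 1 and 2 improve the lower bounds of [5] by unbounded factors as $r\downarrow1$. Theorem 2 also improves on dense incubators by a factor of order $r^{1/3}$. The two theorems locate the threshold for amplification under weak selection: in both the directed and the undirected case, extinction probability $o(1)$ is achievable if and only if $(r-1)\sqrt n\to\infty$.

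Theorem 3 determines the leading constant throughout the stated range. We do not determine the exact leading constants for fixed $r$ in Theorems 1 and 2.

Our constructions use the leaves, hubs and core architecture of [4, 5]. The directed ones add a single central vertex, as in [3, 8]. The analysis rests on two general comparison lemmas for product test functions (Lemmas 4 and 7). Such functions are known to give exact martingales on special graphs, including stars [9].

## 2. Notation

Put
$$\varepsilon=r-1,\qquad a=\frac{r-1}{r+1},\qquad \Lambda=17\ln n.$$
We often use the identity $ra=(1+a)\varepsilon/2$.

Let $d_u$ be the out-degree of $u$. Put $P_{uv}=1/d_u$ if $u\to v$ is an arc, and $P_{uv}=0$ otherwise. Write $(Pf)_u=\sum_vP_{uv}f_v$ and $Q_v=\sum_uP_{uv}$. Then $1/n\le Q_v\le n$ and $\sum_vQ_v=n$. The *backward walk* is the irreducible Markov chain that steps from $v$ to $u$ with probability $P_{uv}/Q_v$.

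Absorption probabilities are unchanged if the mutant set $S$ evolves in continuous time with generator
$$\mathcal Gf(S)=r\sum_{u\in S,\,v\notin S}P_{uv}\,[f(S\cup\{v\})-f(S)]+\sum_{u\notin S,\,v\in S}P_{uv}\,[f(S\setminus\{v\})-f(S)].$$
Let $q(S)$ be the extinction probability from $S$. Set
$$q_v=q(\{v\})>0,\qquad y_v=\frac{1-q_v}{q_v},\qquad \ell=\ell_r(G)=\frac1n\sum_vq_v .$$
We have $\mathcal Gq=0$. Optional stopping gives two comparison principles:

* If $f\ge0$, $f(\emptyset)\ge1$ and $\mathcal Gf\le0$, then $q\le f$.
* If $f(\emptyset)=1$, $f(V)=0$ and $\mathcal Gf\ge0$, then $q\ge f$.

Given numbers $x_v\ge0$, we always write $p_v=x_v/(1+x_v)$ and $h(S)=\prod_{v\in S}(1-p_v)$. Directly from the generator,
$$\frac{\mathcal Gh(S)}{h(S)}=\sum_{v\in S}\Big[Q_vx_v-\sum_{w\in S}P_{vw}x_w-r\sum_{w\notin S}P_{vw}p_w\Big].\tag{1}$$
Note that $x_v=\varepsilon/2$ corresponds to $p_v=a$.

## 3. A criterion for amplification

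**Lemma 4.** Let $G$ have directed diameter at most $6$. Let $x_v\ge0$ for $v\in V$, and let $B$ be a nonempty set of vertices on which $x>0$. Define
$$e_v=\varepsilon\Lambda\left(\frac{\mathbf 1[v\notin B]}{d_v}+p_v\max_{u\in B}\frac{P_{uv}}{p_u}\right).$$
Suppose that
$$Q_vx_v+e_v\le r(Pp)_v\qquad\text{whenever }x_v>0.\tag{2}$$
Then $q_v\le 1/(1+x_v)+n^{-2}$ for every $v$.

*Proof.* Since $rp_v-x_v\le\varepsilon p_v$, equation (1) gives
$$\frac{\mathcal Gh(S)}{h(S)}\le\sum_{v\in S}\big[Q_vx_v-r(Pp)_v\big]+\varepsilon\sum_{u,v\in S}P_{uv}p_v.\tag{3}$$

Suppose first that $\sum_{v\in S}p_v\le\Lambda$. In the last sum, charge the term $(u,v)$ to $u$ if $u\notin B$, and to $v$ if $u\in B$. A vertex $v\in S$ receives at most
$$\varepsilon\,\mathbf 1[v\notin B]\min\{\Lambda/d_v,\,(Pp)_v\}+\varepsilon\Lambda p_v\max_{u\in B}\frac{P_{uv}}{p_u}.$$
This is at most $e_v$, and it is at most $\varepsilon(Pp)_v$ if $x_v=0$. Hence $\mathcal Gh(S)\le0$.

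Otherwise $h(S)\le e^{-\Lambda}$. The brackets in (3) are nonpositive and the last term is at most $\varepsilon n$. So for all $S$,
$$\mathcal Gh(S)\le\varepsilon ne^{-\Lambda}.$$

We absorb this error with a linear potential, of the kind used to bound absorption times in [1, 2]. Choose $\pi>0$ so that $(Q_v\pi_v)_v$ is a stationary measure of the backward walk, normalised by $\min_v\pi_v=1$. Then $Q_v\pi_v=(P\pi)_v$.

Along an arc $u\to v$ we have $\pi_v/n\le P_{uv}\pi_v\le Q_u\pi_u\le n\pi_u$. The diameter bound therefore gives $\max_v\pi_v\le n^{12}$.

Put $\Phi(S)=\sum_{v\notin S}\pi_v\le n^{13}$. The arc weights $P_{uv}\pi_v$ form a circulation, so equal weight enters and leaves $S$. Thus, for $S\ne\emptyset,V$,
$$\mathcal G\Phi(S)=-\varepsilon\sum_{u\in S,\,v\notin S}P_{uv}\pi_v\le-\varepsilon/n.$$
It follows that $f=h+n^2e^{-\Lambda}\Phi$ satisfies $\mathcal Gf\le0$. Hence $q\le f\le h+n^{-2}$. ∎

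## 4. Constructions

Each construction has a set $L$ of *leaves* and a set $H$ of $k$ *hubs*. The leaves are all vertices not otherwise specified. Each leaf has exactly one out-neighbour, which is a hub, and the leaves are divided among the hubs as evenly as possible. The numbers $x_v$ are constant on each vertex class, and a class used as a subscript denotes any vertex of that class.

The complete graph has fixation probability $(1-r^{-1})/(1-r^{-n})$, so its extinction probability is at most $1/r$. This is $O(1/(n+r))$ if $n$ is bounded or $r\ge n$. For the upper bounds in Theorems 1(a) and 2 we may therefore assume that $n$ exceeds a large absolute constant, and we may allow an additive error $O(1/n)$.

### 4.1. Upper bounds in Theorem 1(a) and (b)

If $a\sqrt n<10$ and $n$ is large, then $\varepsilon\sqrt n<30$ and the bound in (a) is trivial. Since $ra\ge\varepsilon/2$, the following proposition gives both upper bounds.

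**Proposition 5.** As $n\to\infty$, uniformly over all $r$ with $a\sqrt n\ge10$,
$$\ell_{\rm dir}(n,r)\le\frac{2+o(1)}{ra\sqrt n}+\frac4n.$$

*Proof.* Take $k=\lceil\sqrt n/r\rceil$ hubs, a complete digraph $K$ on $b=\lceil(k+n^{1/4})/a\rceil$ vertices, and a centre $c$. Add all arcs from $H$ to $K$, from $K$ to $c$, and from $c$ to $L$. For large $n$ we have $|L|\ge n/2\ge k$, so the digraph is strongly connected with diameter at most $6$.

Apply Lemma 4 with $B=L$ and
$$x_c=0,\qquad x_K=\frac\varepsilon2,\qquad x_H=(1-n^{-1/5})\frac a{\sqrt n},\qquad x_L=r|L|p_H.$$
For large $n$ we have $x_L\ge1$, so $p_L\ge1/2$. We check (2).

*In $K$.* Here $d_K=b$, $Q_K=(b-1+k)/b$, $e_K=\varepsilon\Lambda/b$ and $(Pp)_K=a(b-1)/b$. Since $ra=(1+a)\varepsilon/2$, condition (2) is equivalent to $k+2\Lambda\le a(b-1)$. This holds for large $n$.

*In $H$.* Here $Q_H\le r\sqrt n+1$, $e_H\le ra\Lambda n^{-1/4}+2r\Lambda x_H$ and $(Pp)_H=a$. For large $n$,
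$$Q_Hx_H+e_H\le ra\left[(1-n^{-1/5})\Big(1+\frac{1+2\Lambda}{\sqrt n}\Big)+\Lambda n^{-1/4}\right]\le ra.$$

*In $L$.* Here $Q_L=1/|L|$ and $e_L=0$, so (2) holds with equality.

Summing the conclusion of Lemma 4 over all vertices gives
$$n\ell\le\frac1{rp_H}+k+b(1-a)+2.$$
The first term is $(1+o(1))\sqrt n/(ra)$. Since $1-a\le2/r$,
$$k+b(1-a)\le\frac{\sqrt n}{ra}+\frac{1-a}a\,(n^{1/4}+1)+2=(1+o(1))\frac{\sqrt n}{ra}+2.$$
The proposition follows. ∎

### 4.2. Proof of Theorem 1(c)

We use many cliques, each exposed to a different amount of flow from the hubs. It suffices to define $G_n$ for large $n$.

Take $k=\lfloor\sqrt n\rfloor$ hubs, numbered $1,\dots,k$. For each integer $1\le j\le n^{1/6}$, let
$$t_j=\lceil\sqrt n/j^3\rceil\le2\sqrt n/j^3.$$
Take a complete digraph $K_j$ on $jt_j$ vertices, split into $j$ blocks of size $t_j$ indexed by the residues modulo $j$. For every $j$, hub $i$ sends arcs to all vertices in block $i\bmod j$ of $K_j$. Every clique vertex sends an arc to a centre $c$, and $c$ sends arcs to all leaves.

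This digraph is strongly connected with diameter at most $6$. It has $k+1+\sum_jjt_j=O(\sqrt n)$ non-leaves, and hence $O(n)$ arcs. Each hub has out-degree $\sum_jt_j\in[\sqrt n,3\sqrt n]$. At most $2k/j$ hubs point to any $v\in K_j$, so $Q_v\le1+2/j$ for such $v$.

Now fix $r>1$ and an integer $j>2/a$, and let $n\to\infty$. Take $B=L$ and
$$x_{K_j}=\frac\varepsilon2,\qquad x_H=\frac a{7j^3\sqrt n},\qquad x_L=r|L|p_H=\Omega_r(\sqrt n),$$
with $x=0$ elsewhere. On $K_j\cup H$ we have $e_v=o(1)$. Condition (2) holds for large $n$:

* On $K_j$, we have $Q_vx_v\le(1+2/j)\varepsilon/2$, whereas $r(Pp)_v\to(1+a)\varepsilon/2$.
* On $H$, we have $Q_v\le2\sqrt n$, so $Q_vx_v\le2a/(7j^3)$, whereas $(Pp)_v\ge a/(3j^3)$.
* On $L$, it holds with equality.

Lemma 4 gives $\ell\le1/x_L+O(n^{-1/2})=O_r(n^{-1/2})$. ∎

### 4.3. Upper bound in Theorem 2

Put
$$\rho=\frac\varepsilon r,\qquad\theta=\Big(\frac{r^2}{\rho^2n}\Big)^{1/3},\qquad\lambda=\frac\theta{r^2}=(r^2\varepsilon^2n)^{-1/3}.$$
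We need a graph with $\ell=O(\lambda+1/n)$. Let $\theta_0\le1/3$ be a small absolute constant, chosen in Case 2.

**Case 1: $\theta>\theta_0$.** Use the star with $\nu=n-1$ leaves and its known martingale [9]. Set $1-p_v$ equal to
$$\alpha=\frac{\nu+r}{r(\nu r+1)}\ \text{ at the leaves},\qquad\alpha'=\frac{\nu r+1}{r(\nu+r)}\ \text{ at the centre}.$$
Then $(1/\alpha-1)/\nu=r(1-\alpha')$ and $1/\alpha'-1=r(1-\alpha)/\nu$. So each edge contributes zero to $\mathcal Gh$, and $q\le h$. Hence
$$\ell\le\alpha+1/n\le r^{-2}+3/n\le\lambda/\theta_0+3/n.$$

**Case 2: $\theta\le\theta_0$.** The implied constants in this case do not depend on $\theta_0$. Put
$$N=\lceil\lambda n\rceil,\qquad k=\lfloor\rho N/2\rfloor,\qquad w=\lceil r^2N\rceil,\qquad t=w/N\in[r^2,2r^2].$$
Take a complete bipartite graph with parts $W$ and $H\cup Z$, where $|W|=w$, $|H|=k$ and $|Z|=N-k$. Attach the leaves to $H$ by undirected edges. The diameter is at most $4$.

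Since $\lambda n=(\rho\theta)^{-2}$, we have $N\asymp\lambda n$ and
$$\rho N\ge9,\qquad w\asymp\theta n,\qquad\frac nk\asymp\rho\theta^2n=\frac{r^2}{\rho\theta}\ge\max\{r^2,\varepsilon n^{1/3}\}.\tag{4}$$
For small $\theta_0$ it follows that $N+w\le n/2$, so the graph exists, and that $w\le d_H\le2w$. Also, for large $n$,
$$w\rho/r\ge\theta n\rho/r=\sqrt{n/\theta}\ge32\Lambda.\tag{5}$$
We have $Q_H\le n/k+1+t$. By (4), there is an absolute constant $C_1$ with $Q_H+2\varepsilon\Lambda\le C_1n/k$.

Let $\sigma=(r+1)/2$. Apply Lemma 4 with $B=L\cup W$ and
$$x_W=\frac{r\varepsilon}8,\qquad x_Z=\frac{\sigma p_W}t,\qquad x_H=\frac{\varepsilon k}{32C_1n},\qquad x_L=rwp_H.$$
Since $r^2/2\le8+r\varepsilon\le8r^2$, we have
$$p_W\ge\rho/8,\qquad1-p_W\le16/r^2.$$
By (4), $x_H=O(1)$, so $x_L\asymp r\varepsilon wk/n\asymp r^2/\theta=1/\lambda$. In particular $p_L\ge1/2$ for small $\theta_0$. We check (2).

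*In $W$.* Here $e_W=0$, $Q_W\le1/t$ and $r(Pp)_W\ge r(1-\rho/2)p_Z=\sigma p_Z$. So it suffices to show $x_W\le\sigma tp_Z$, which is equivalent to $(1+x_W)(1+x_Z)\le\sigma^2$. Since $x_Z\le p_W$, this product is at most $1+2x_W=1+r\varepsilon/4\le\sigma^2$.

*In $Z$.* Here $Q_Z=t$, so $r(Pp)_Z-Q_Zx_Z=\varepsilon p_W/2\ge\varepsilon\rho/16$. By (5),
$$e_Z=\varepsilon\Lambda\Big(\frac1w+\frac{p_Z}{Np_W}\Big)\le\frac{\varepsilon\Lambda(1+\sigma)}w\le\frac{2r\varepsilon\Lambda}w\le\frac{\varepsilon\rho}{16}.$$

*In $H$.* From $p_L\ge1/2$, $Np_W\ge1$ and (5), we get $e_H\le\varepsilon/32+2\varepsilon\Lambda x_H$. Hence
$$Q_Hx_H+e_H\le\varepsilon/16\le rp_W/2\le r(Pp)_H.$$

*In $L$.* Here $e_L=0$ and $Q_L\le1/w$, so (2) holds.

Lemma 4 gives
$$\ell\le\frac1{x_L}+\frac{N+16w/r^2}n+n^{-2}=O(\lambda).\qquad∎$$

### 4.4. Upper bound in Theorem 3

We place almost all edges between the hubs and a set $W$ from which fixation is already very likely.

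Fix an integer $s>\max\{1/a,\,2\varepsilon/a\}$. Asymptotic notation refers to $n\to\infty$ with $r$ and $s$ fixed. Put
$$j=\left\lfloor\sqrt{\frac{m-n}{s^{13}+s^{12}}}\right\rfloor,$$
so that $\sqrt n\ll j\ll n^{2/3}$.

Take $k=s^4j$ hubs. For $1\le i\le s^6$, take sets $W_i$ of size $s^3j$ and $Z_i$ of size $j$, with unions $W$ and $Z$. Join $H$ completely to $W$, join each $W_i$ completely to $Z_i$, and make $Z$ a clique. Attach the leaves to $H$ by undirected edges.

The diameter is at most $4$. The number of edges is at most $n+(s^{13}+s^9+s^{12}/2)j^2\le m$, and
$$k|W|=(1+o(1))\frac s{s+1}\,m.$$
The degrees satisfy $d_W=(s^4+1)j$, $d_Z\ge s^6j$ and $|W|\le d_H=(1+o(1))|W|$. Therefore
$$Q_Z\le1+\frac1s,\qquad Q_W\le\frac2{s^5},\qquad Q_H\le(1+o(1))\frac nk,\qquad Q_L\le\frac1{|W|}.$$

Take $B=L$ and
$$x_Z=\frac\varepsilon2,\qquad x_W=\frac{as}4,\qquad x_H=\Big(1-\frac1s\Big)\frac{rp_Wk}n,\qquad x_L=r|W|p_H.$$
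Then $p_W\ge p_Z=a$, $x_H=O(n^{-1/3})$, and
$$x_L=(1+o(1))\,\frac{s-1}{s+1}\,p_W\,\frac{r^2m}n\to\infty.$$
So $e_v=o(1)$ off $L$, and $e_L=0$. Condition (2) is immediate on $L$. It holds elsewhere for large $n$:

* On $Z$, we have $Q_vx_v\le(1+1/s)\varepsilon/2<ra\le r(Pp)_v$.
* On $W$, we have $Q_vx_v\le a/(2s^4)<ra/(s^4+1)\le r(Pp)_v$.
* On $H$, we have $Q_vx_v\le(1-1/s+o(1))rp_W$, whereas $r(Pp)_v\ge(1-o(1))rp_W$.

The proportion of non-leaves is $O(\sqrt m/n)=o(n/m)$. Lemma 4 therefore gives
$$\limsup_{n\to\infty}\frac{r^2m}n\,\ell_{\rm und}(n,m,r)\le\frac{s+1}{s-1}\Big(1+\frac4{as}\Big).$$
Letting $s\to\infty$ proves the upper bound. ∎

## 5. Inequalities valid for every digraph

### 5.1. States with two mutants

We first sharpen the two-mutant argument of [5, Section 5], using Harris's graphical construction [7].

Put two independent Poisson clocks on each arc $u\to v$. At rate $P_{uv}$, vertex $v$ copies the type of $u$. At rate $\varepsilon P_{uv}$, vertex $v$ becomes a mutant if $u$ is one. This realises the generator $\mathcal G$, and both updates commute with unions of mutant sets.

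Let $\Xi$ be the random set of vertices $v$ such that the process started from $\{v\}$ never dies out. Then $q(S)=\Pr(S\cap\Xi=\emptyset)$. Define
$$\delta^u_v=\Pr(v\in\Xi\mid u\notin\Xi),\qquad\eta_u=\sum_vP_{uv}\delta^u_v\le1,$$
$$g_v=\frac{Q_v}{Q_v+r},\qquad\beta_v=\frac12\Big(g_v+\sum_wP_{vw}(1-g_w)\Big).$$
Note that $Q_v(1-g_v)=rg_v$.

**Lemma 6.** For all vertices $u,v$:

(i) $Q_uy_u=r\eta_u$, and $q_u\ge g_u$;

(ii) $\delta^u_v\le(1+2\eta_u)(1-g_v)$;

(iii) $Q_v\delta^u_v\le r(\beta_v+3\eta_u)$.

*Proof.* The equation $\mathcal Gq(\{u\})=0$ reads $Q_u(1-q_u)=rq_u\eta_u$. Together with $\eta_u\le1$, this gives (i).

Write $\delta=\delta^u$ and let $v\ne u$. In the equation $\mathcal Gq(\{u,v\})=0$, discard the nonnegative term for the death of $u$ and divide by $q_u$. This gives
$$(Q_v-P_{uv})\delta_v\le r\sum_w(P_{uw}+P_{vw})\Pr(v\notin\Xi,\ w\in\Xi\mid u\notin\Xi).$$
The conditional probability is at most $\min\{1-\delta_v,\delta_w\}$, and $P_{uv}\delta_v\le\eta_u$. Hence
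$$Q_v\delta_v\le2r\eta_u+r\min\{1-\delta_v,\,(P\delta)_v\}.\tag{6}$$
This also holds for $v=u$, since $\delta_u=0$.

The first term of the minimum gives (ii). In turn, (ii) gives $Q_v\delta_v\le r(g_v+2\eta_u)$, and $\delta_w\le1-g_w+2\eta_u$ for all $w$. Substituting the latter into the second term of the minimum gives
$$Q_v\delta_v\le r\Big(\sum_wP_{vw}(1-g_w)+4\eta_u\Big).$$
Averaging the two bounds on $Q_v\delta_v$ gives (iii). ∎

We record three consequences. First, (i) gives $q_v\ge Q_v/(n+r)$. Summing recovers a bound from [2]:
$$\ell\ge1/(n+r).\tag{7}$$
Second, by (ii) and (i),
$$\sum_u\eta_u\le3\sum_vQ_v(1-g_v)=3r\sum_vg_v\le3rn\ell.\tag{8}$$
Third, in an undirected graph, $Q_u\ge1/d_v$ for every neighbour $v$ of $u$. In that case (i) gives
$$y_u\le r\sum_vd_vP_{uv}\delta^u_v.\tag{9}$$

### 5.2. Fitness close to 1

To capture the dependence on $r-1$ we need a global argument. Define
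$$\psi(x)=\max\Big\{x,\frac{rx}{1+x}\Big\},\qquad\kappa=\frac{\varepsilon^2}4.$$
Since $rx/(1+x)-x=x(\varepsilon-x)/(1+x)$, we have
$$\psi(x)\le\min\{x+\kappa,\,rx\}\ \text{ for }x\ge0,\qquad\psi(x)=x\ \text{ for }x\ge\varepsilon.\tag{10}$$

**Lemma 7.** Let $T\subsetneq V$, and let $x_v\ge0$ for $v\in T$. Suppose that for all $v\in T$,
$$Q_vx_v\ge\sum_{w\in T}P_{vw}\psi(x_w)+r\sum_{w\notin T}P_{vw}.\tag{11}$$
Then $y_v\le x_v$ for all $v\in T$.

*Proof.* Set $p_w=1$ for $w\notin T$, so that $h(\emptyset)=1$ and $h(V)=0$. If $S\not\subseteq T$, then $h(S)=0$, so $\mathcal Gh(S)\ge0$. If $S\subseteq T$, then (1) is still valid, and each bracket in it is nonnegative by (11). Hence $q\ge h$, and so $q_v\ge1/(1+x_v)$ on $T$. ∎

**Proposition 8.** For every digraph and every $r>1$, there is a set $U\subseteq V$ such that $y_u>16$ for all $u\in U$, and
$$|V\setminus U|\le85n\ell,\qquad\sum_{u\in U}Q_uy_u\le43\varepsilon^2n\ell.$$

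*Proof.* Let $A=\{u:y_u>16\}$ and $C=V\setminus A$. Since $q_v\ge1/17$ on $C$, we have $|C|\le17n\ell$.

If $r\ge2$, take $U=A$. Lemma 6(i) and (8) give $\sum_uQ_uy_u\le3r^2n\ell\le12\varepsilon^2n\ell$. If $|A|\le1$, then $n\le2|C|\le34n\ell$, and we take $U=\emptyset$. So assume that $r<2$ and $|A|\ge2$.

**Step 1: the backward walk observed on $A$.** For $u\in A$, let $\gamma(w,u)$ be the probability that the backward walk from $w$ first visits $A$ at $u$, where a visit at time $0$ counts. For $u,z\in A$, define
$$b_u=\sum_{w\in C}\gamma(w,u),\qquad F(z,u)=\sum_{w\in V}P_{wz}\gamma(w,u),$$
$$I_u=\sum_{z\in A\setminus\{u\}}F(z,u),\qquad J_u=Q_u-F(u,u).$$
Since $\sum_{u\in A}\gamma(w,u)=1$, we have $\sum_{u\in A}F(z,u)=Q_z$. Thus $0\le J_u\le Q_u$ and
$$\sum_{u\in A}b_u=|C|,\qquad\sum_{u\in A}I_u=\sum_{u\in A}J_u.\tag{12}$$
Since $P_{uu}=0$ and $P_{wu}\le Q_u$, we also have
$$F(u,u)\le Q_ub_u.\tag{13}$$

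**Step 2: one inequality for each $u\in A$.** Fix $u\in A$ and a number $t$ with $1\le t<y_u$. For $w\in C$, put
$$f_w=\kappa+tP_{wu}+r\sum_{z\in A\setminus\{u\}}P_{wz}.$$
For $w,v\in C$, let $M(w,v)$ be the expected number of visits to $v$ by the backward walk from $w$ before it reaches $A$. Define $x$ on $C$ by $Q_vx_v=\sum_{w\in C}f_wM(w,v)$. Decomposing according to the last step of the walk gives
$$Q_vx_v=f_v+\sum_{w\in C}P_{vw}x_w\quad(v\in C),\qquad\sum_{v\in C}P_{uv}x_v=\sum_{w\in C}f_w\gamma(w,u).\tag{14}$$

Set $T=C\cup\{u\}\ne V$ and $x_u=t$. By (10) and the first identity in (14), condition (11) holds at every $v\in C$. Since $x_u<y_u$, Lemma 7 shows that (11) fails at $u$.

By (10), the right side of (11) at $u$ is at most $\min\{\Sigma+\kappa,\,r\Sigma\}$, where
$$\Sigma=\sum_{v\in C}P_{uv}x_v+r\sum_{z\in A\setminus\{u\}}P_{uz}=\kappa b_u+tF(u,u)+rI_u.$$
The last equality uses the second identity in (14). Letting $t\uparrow y_u$ and using $r<2$, we obtain
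$$Q_uy_u\le\min\{\Sigma_u+\kappa,\,2\Sigma_u\},\qquad\text{where }\Sigma_u=\kappa b_u+y_uF(u,u)+2I_u.\tag{15}$$

**Step 3: summation.** Let $U=\{u\in A:b_u\le1/4\}$. By (12), $|A\setminus U|\le4|C|$. Hence $|V\setminus U|\le5|C|\le85n\ell$.

For $u\in U$, (13) and the second bound in (15) give
$$Q_uy_u\le4\kappa b_u+8I_u.$$
For $u\in A\setminus U$, the first bound in (15) gives
$$J_uy_u\le5\kappa b_u+2I_u.$$
Let $Y=\sum_{u\in U}Q_uy_u+\sum_{u\in A\setminus U}J_uy_u$. Since $y_u>16$ on $A$, (12) gives $Y\ge16\sum_{u\in A}J_u=16\sum_{u\in A}I_u$. Summing the two displayed bounds therefore yields $Y\le5\kappa|C|+Y/2$. So $Y\le10\kappa|C|\le43\varepsilon^2n\ell$. ∎

## 6. Proofs of the lower bounds

### 6.1. Theorems 1(a) and 2

By (7), it suffices to prove that $\ell\le1/170$ implies
$$\ell\ge\frac1{19\varepsilon\sqrt n}\ \text{ for digraphs},\qquad\ell\ge\frac1{41(r^2\varepsilon^2n)^{1/3}}\ \text{ for graphs}.$$
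Assume $\ell\le1/170$ and take $U$ from Proposition 8, so that $|U|\ge n/2$. Put
$$R=\sum_{u\in U}Q_uy_u\le43\varepsilon^2n\ell.$$
On $U$ we have $y_u\ge1/(2q_u)$. By Cauchy–Schwarz, every $X\subseteq U$ satisfies
$$\sum_{u\in X}y_u\ge\frac{|X|^2}{2n\ell}.\tag{16}$$
In particular, $\sum_{u\in U}y_u\ge n/(8\ell)$.

**Digraphs.** Since $Q_u\ge1/n$, we get $1/(8\ell)\le R\le43\varepsilon^2n\ell$. The claim follows because $8\cdot43<19^2$.

**Graphs.** Call a vertex $v$ *large* if $d_v>170n\ell$. At least half the neighbours of a large vertex lie in $U$. By (16),
$$R=\sum_v\frac1{d_v}\sum_{u\in U:\,u\sim v}y_u\ge\frac1{8n\ell}\sum_{v\text{ large}}d_v.\tag{17}$$

Let $U_1$ consist of the vertices of $U$ that have a neighbour which is not large. They satisfy $Q_u\ge1/(170n\ell)$, so
$$\sum_{u\in U_1}y_u\le170n\ell R.$$
For the other vertices of $U$, (9), Lemma 6(ii) and (17) give
$$\sum_{u\in U\setminus U_1}y_u\le3r\sum_{v\text{ large}}d_vQ_v(1-g_v)\le3r^2\sum_{v\text{ large}}d_v\le24r^2n\ell R.$$
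Adding the two bounds,
$$\frac n{8\ell}\le194r^2n\ell R\le194\cdot43\,r^2\varepsilon^2n^2\ell^2.$$
The claim follows because $8\cdot194\cdot43<41^3$. This completes the proofs of Theorems 1(a) and 2. ∎

### 6.2. Theorems 1(b) and 3

Fix $r$ and take a sequence of minimisers for the problem in question. By Section 4, $\ell\to0$. Let
$$X=\{u:\ \eta_u\le\sqrt\ell\ \text{ and }\ q_u\le1/2\}.$$
By (8), $|V\setminus X|\le3rn\sqrt\ell+2n\ell=o(n)$. Cauchy–Schwarz gives
$$\sum_{u\in X}q_u\ge\frac{(1-o(1))\,n^2}{n+\sum_{u\in X}y_u}.\tag{18}$$

**Theorem 3.** In an undirected graph, $\sum_vd_vP_{vw}=d_w$. Hence
$$\sum_vd_v\beta_v=\frac12\sum_vd_vg_v+\frac12\sum_wd_w(1-g_w)=|E|\le m.$$
By (9), Lemma 6(iii) and $\sum_uP_{uv}=Q_v$,
$$\sum_{u\in X}y_u\le r^2\sum_vd_v(\beta_v+3\sqrt\ell)\le r^2m(1+6\sqrt\ell).$$
Now (18) gives
$$\ell\ge(1-o(1))\frac n{n+r^2m}=(1-o(1))\frac n{r^2m}.$$
With Section 4.4, this proves Theorem 3. ∎

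**Theorem 1(b).** Put $\Gamma=\sum_vg_v$. By $Q_u\ge1/n$ and Lemma 6(i) and (ii),
$$\sum_{u\in X}y_u\le rn\sum_{u\in X}\eta_u\le(1+2\sqrt\ell)\,rn\sum_vQ_v(1-g_v)=(1+o(1))\,r^2n\Gamma.$$
For $u\in X$ we have $g_u\le Q_u/r=\eta_u/y_u\le2\sqrt\ell\,q_u$. Since $q_v\ge g_v$ for every $v$, (18) gives
$$n\ell\ge\Gamma+\sum_{u\in X}(q_u-g_u)\ge\Gamma+\frac{(1-o(1))\,n}{1+r^2\Gamma}\ge\frac{(2-o(1))\sqrt n}r-\frac1{r^2}.$$
The last step is the arithmetic–geometric mean inequality, after writing $\Gamma=(1+r^2\Gamma)/r^2-1/r^2$. With Proposition 5, this proves Theorem 1(b). ∎
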